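\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Erg}{Erg}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Av}{Av}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
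\newcommand{\neck}[1]{\langle #1\rangle}

\title{Soficity and the mapping class group of a minimal shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The self flow equivalences of a subshift, taken up to isotopy, form a countable group called its mapping class group. Boyle and Chuysurichay asked whether, for minimal shifts of low complexity, this group obeys constraints like those known for the automorphism group. Such constraints have been found for substitutions and for some shifts of linear complexity. We prove that the mapping class group of every minimal subshift is sofic, with no hypothesis on complexity or entropy. The main step is to show that the group preserves some invariant measure up to scalars, a statement that is false without minimality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a subshift over a finite alphabet. A self flow equivalence of $X$ is a homeomorphism of the suspension of $X$ that preserves the direction of the flow, and the isotopy classes of such maps form the \emph{mapping class group} $\M(X)$. This group is countable. When $X$ is infinite and minimal, it contains $\Aut(X)/\langle\sigma\rangle$, where $\Aut(X)$ is the automorphism group~\cite{SY}. For shifts of finite type it can be very large: it may contain Thompson's group $V$~\cite{Sa}, and Boyle and Chuysurichay raised the problem of whether it is sofic~\cite[Question 6.3]{BC}.

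Automorphism groups of small shifts are subject to strong restrictions. For a minimal shift with $O(e^{n^\beta})$ words of length $n$, where $\beta<1/2$, the group $\Aut(X)$ is amenable~\cite{CK}. For a shift of zero entropy it has no exponentially distorted element~\cite{CFKP}. Frisch and Tamuz~\cite{FT} showed that in zero entropy $\Aut(X)$ preserves a probability measure, and that it is sofic if $X$ is also minimal. Boyle and Chuysurichay asked whether the mapping class group of a minimal shift of low complexity (polynomial complexity, or just zero entropy) is constrained in a similar way~\cite[Question 3.9]{BC}. Schmieding and Yang~\cite{SY} treated two classes of linear complexity. They showed that $\M(X)$ is an extension of $\Z$ by a finite group for primitive substitutions, and that it is virtually abelian for minimal shifts of linear complexity whose dimension group has no infinitesimals.

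We answer the question positively, and find that minimality alone is enough: \emph{the mapping class group of every minimal subshift is sofic} (Theorem~\ref{thm:sofic}). This extends the theorem of Frisch and Tamuz from automorphisms to flow equivalences and from zero entropy to arbitrary entropy. It is a real restriction, since non-sofic groups are now known to exist; the first was constructed by OpenAI in 2026 (see~\cite{FF}). We also show that \emph{$\M(X)$ preserves an invariant measure up to scalars} for every minimal shift (Theorem~\ref{thm:measure}). In contrast with automorphisms, this can fail for non-minimal shifts of polynomial complexity (Example~\ref{ex:nonminimal}).

The difficulty is that a flow equivalence distorts lengths along orbits. A product of $n$ automorphisms from a finite set is a block code of range $O(n)$, whereas a product of $n$ flow equivalences can stretch a single letter to a word of exponential length. Counting words of a fixed length, as in~\cite{FT}, is therefore of no use. We first show that minimality rules out exponential stretching unless $X$ is linearly recurrent (Theorem~\ref{thm:stretch}).

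Next we apply random elements of $\M(X)$ to a point, and follow the resulting spacetime diagram along a slanted random path. Coding a spacetime diagram by a one-dimensional slice, and comparing the slice with an entropy bound, is a technique of Cyr, Franks, Kra and Petite~\cite{CFKP}, who use horizontal slices and the powers of one automorphism. Here subexponential stretching implies that the slanted path codes an entire half-line. Since the path carries finite entropy per step, its distant future retains no information about any single step, and this produces the invariant measure.

Finally we construct finite models. The automorphism group of an irreducible shift of finite type is residually finite because it permutes periodic points~\cite{BLR}. A minimal shift has no such points, so we close up long typical orbit segments whose two ends agree, and show that $\M(X)$ almost permutes the resulting cyclic words.

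Our arguments do not show that $\M(X)$ is amenable, even in zero entropy. This and related problems are collected in the last section.

\section{Background on shifts and flow equivalence}

\subsection{Minimal shifts and their words}
Fix a finite alphabet $\Sigma$, and let $(\sigma x)_i=x_{i+1}$ on $\Sigma^\Z$. Intervals are intervals of integers, and $x_I$ is the word of $x$ on the interval $I$. Except in Example~\ref{ex:nonminimal}, $X\subset\Sigma^\Z$ is an infinite minimal subshift. (If $X$ is a single periodic orbit, then $\M(X)$ is trivial.) We write $\CL(X)$ for its language and $[w]=\{x\in X\colon x_{[0,|w|)}=w\}$.

An \emph{invariant measure} is a nonzero finite $\sigma$-invariant Borel measure on $X$; it has full support. The set of ergodic probability measures is $\Erg(X)$, and $\|\cdot\|$ is the total variation norm.

Let $\per(m)$ be the smallest period of a word of length $m$ in $\CL(X)$. As $X$ has no periodic points, $\per(m)\to\infty$. Two occurrences of a word of length $m$ are at least $\per(m)$ apart. Points $x,x'$ are \emph{tail equivalent} if, for some $k$, we have $x_i=x'_{i+k}$ for all large $i$. Since $\mu[w]\le\|\mu\|/\per(|w|)$, a tail equivalence class is null for every invariant measure $\mu$.

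Let $\Rec(n)$ be the least length such that each word of that length in $\CL(X)$ contains all words of length $n$ in $\CL(X)$. The shift is \emph{linearly recurrent} if $\Rec(n)=O(n)$.

\begin{thm}[Durand~\cite{Du}]\label{thm:durand}
A linearly recurrent subshift is uniquely ergodic.
\end{thm}

\subsection{Flow equivalences and codes}
The suspension of $X$ is the quotient of $X\times\R$ by $(x,t+1)\sim(\sigma x,t)$. Its flow lines correspond to the $\sigma$-orbits, so $\M(X)$ acts on the set of orbits. For a nonempty clopen set $Z\subset X$, let $\sigma_Z$ be the first return map. A \emph{flow code} $(h,Z,Z')$ is a conjugacy $h$ from $(Z,\sigma_Z)$ to $(Z',\sigma_{Z'})$, where $Z,Z'$ are nonempty clopen sets. It induces a self flow equivalence.

\begin{thm}[Parry \& Sullivan~\cite{PS}; see {\cite[Theorem 4.1]{BCE}}]
Every element of $\M(X)$ is induced by a flow code.
\end{thm}

\begin{prop}[{Schmieding \& Yang~\cite[Proposition 3.1]{SY}}]\label{prop:faithful}
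If $X$ is minimal, then $\M(X)$ acts faithfully on the set of orbits.
\end{prop}

Extend a flow code to a map $\phi\colon X\to X$ by $\phi(x)=h(\sigma^tx)$, where $t\ge0$ is least with $\sigma^tx\in Z$. For $x\in Z$, let $\Phi(x)$ be the word of $h(x)$ from position $0$ up to its first return to $Z'$, and let $\Phi(x)$ be empty for $x\notin Z$. Then $\Phi(x)$ depends only on $x_{[-r,r]}$ for some \emph{radius} $r$, and
\[
\phi(x)=\cdots\Phi(\sigma^{-1}x)\,.\,\Phi(x)\,\Phi(\sigma x)\cdots .
\]
Compositions of such maps are again given by local rules of this form; these are two-sided versions of the dill maps of~\cite{ST}. We call any such composition a \emph{code}. It \emph{represents} the element of $\M(X)$ with the same action on orbits.

Define $f^\phi_x\colon\Z\to\Z$ by $f^\phi_x(0)=0$ and $f^\phi_x(i+1)-f^\phi_x(i)=|\Phi(\sigma^ix)|$. This function is nondecreasing, tends to $\pm\infty$ uniformly in $x$, and satisfies
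\[
\phi(\sigma^ix)=\sigma^{f^\phi_x(i)}\phi(x),\qquad f^{\psi\phi}_x=f^\psi_{\phi x}\circ f^\phi_x .
\]
The \emph{image} of the interval $[a,b)$ of $x$ is the interval $[f^\phi_x(a),f^\phi_x(b))$ of $\phi x$. Codes preserve tail equivalence.

\begin{lemma}\label{lem:offset}
If the codes $\phi$ and $\psi$ represent the same element, then $\psi(x)=\sigma^{d(x)}\phi(x)$ for a continuous function $d\colon X\to\Z$, and
\begin{equation}\label{eq:offset}
f^\psi_x(i)-f^\phi_x(i)=d(\sigma^ix)-d(x).
\end{equation}
\end{lemma}

\begin{proof}
By aperiodicity $d$ is well defined and satisfies~\eqref{eq:offset}. Its level sets are closed, so one of them has interior by Baire's theorem. Thus the open set of points near which $d$ is constant is nonempty. It is $\sigma$-invariant by~\eqref{eq:offset}, and so equals $X$.
\end{proof}

\subsection{The action on measures and on necklaces}
For a code $\phi$ representing $g$ and $F\in C(X)$, put
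\[
\phi^\#F(x)=\sum_{0\le j<f^\phi_x(1)}F(\sigma^j\phi x),\qquad \int F\,d(g\cdot\mu)=\int\phi^\#F\,d\mu .
\]
If $\mu$ is an invariant measure, so is $g\cdot\mu$. By Lemma~\ref{lem:offset}, another representative of $g$ changes $\phi^\#F$ by a coboundary. Since $(\psi\phi)^\#=\phi^\#\psi^\#$, we obtain a weak$^*$ continuous linear action of $\M(X)$ on the cone of invariant measures. If $g$ is induced by $(h,Z,Z')$, then the restriction of $g\cdot\mu$ to $Z'$ is $h_*(\mu|_Z)$. The action preserves extreme rays, so for $\xi\in\Erg(X)$ we may write
\[
g\cdot\xi=\lambda(g,\xi)\,g\xi,\qquad\text{where }\lambda(g,\xi)=\int f^\phi_x(1)\,d\xi\ \text{ and }\ g\xi\in\Erg(X).
\]

A \emph{necklace} $\neck w$ is a nonempty word $w$ up to cyclic rotation. It is \emph{$m$-admissible} if every subword of length $m$ of $\cdots www\cdots$ belongs to $\CL(X)$. When $m$ is large, the local rule of a code can be applied around an $m$-admissible necklace, and the result is a necklace whose admissibility tends to infinity with $m$.

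\begin{lemma}\label{lem:necklace}
Let $S\subset\M(X)$ be finite, fix a code $\phi_s$ for each $s\in S$, and write $su$ for the image of a necklace $u$ under $\phi_s$. If $m$ is large and $u$ is $m$-admissible, then $s(tu)=(st)u$ whenever $s,t,st\in S$, and $1u=u$ if $1\in S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:offset} to $\phi=\phi_{st}$ and $\psi=\phi_s\phi_t$. Its conclusions reduce to identities involving boundedly many consecutive coordinates, so they remain valid on a sufficiently admissible periodic sequence. By~\eqref{eq:offset} the two images of one period have the same length, and the two image sequences are shifts of each other. The statement about $1$ is proved in the same way.
\end{proof}

\section{Stretching of orbits}

\subsection{The stretch function}
Let $S\subset\M(X)$ be a finite symmetric set. For each $s\in S$, fix the code $\phi_s$ of a flow code inducing $s$, and abbreviate $f^{\phi_s}_x$ to $f^s_x$. Let $r$ be a common radius, and let $K\ge2$ bound the lengths of the words in the local rules. For a word $\gamma=s_1\cdots s_n$ over $S$, set $\phi_\gamma=\phi_{s_n}\circ\cdots\circ\phi_{s_1}$ and $f^\gamma_x=f^{\phi_\gamma}_x$.

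\begin{defn}
The \emph{stretch function} of $S$ is
\[
\Lambda(n)=\max\{f^\gamma_x(1)\colon |\gamma|=n,\ x\in X\}.
\]
The set $S$ has \emph{subexponential stretch} if $\log\Lambda(n)=o(n)$.
\end{defn}

Thus $1\le\Lambda(n)\le K^n$, and the image of an interval $I$ under $\phi_\gamma$ has length at most $|I|\Lambda(|\gamma|)$.

\subsection{Minimality as an obstruction to stretching}
Substitutions give examples of exponential stretch. Durand, Ormes and Petite showed that a minimal subshift conjugate to its return map on a proper clopen set comes from a substitution~\cite[Theorem 14]{DOP}. The next result is in the same spirit, but assumes only that some letters are stretched.

\begin{thm}\label{thm:stretch}
If $X$ is not linearly recurrent, then every finite symmetric set $S\subset\M(X)$ has subexponential stretch.
\end{thm}

\begin{proof}
The \emph{$s$-core} of an interval $I$ of $x$ is obtained by discarding $r$ positions at each end of $I$ (all of $I$ if $|I|\le2r$) and taking the image under $\phi_s$. Iterating gives the $\gamma$-core. The word on the $\gamma$-core depends only on $\gamma$ and $x_I$. Let $M(D)$ be the supremum of the lengths of all cores of intervals of length at most $D$.

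Suppose first that $M(D)<\infty$ for all $D$. The image of $I$ under $\phi_\gamma$ consists of the $\gamma$-core and the images of the positions discarded along the way. Taking for $I$ the image of one position after $m$ steps, we find
\[
\Lambda(m+n)\le M(K^m)+2r\sum_{k=1}^n\Lambda(k).
\]
Given $\theta>1$, choose $m\ge 1$ with $2r\theta/(\theta-1)\le\theta^m/2$, and let $A=\max(K^m,2M(K^m))$. By induction, $\Lambda(n)\le A\theta^n$ for all $n$. Hence $S$ has subexponential stretch.

Suppose now that $M(D)=\infty$ for some $D$. We show that $X$ is linearly recurrent. Some word $u\in\CL(X)$ has arbitrarily long cores. Let $N=\Rec(|u|)$, choose $\gamma$ such that the $\gamma$-core of $u$ has length at least $4N$, and put $\psi=\phi_\gamma$. Every interval of length $N$ contains $u$, so $\psi$ at least doubles the length of every interval of length at least $N$.

Let $\psi$ have radius $r'$, let $K'$ bound the lengths in its local rule, and put $N'=N+2r'$. The word on an interval $I$ with margins of length $N'$ determines the word on the image of $I$ with margins of length $2(N'-r')\ge N'$. By induction, it determines the word on the image of $I$ under $\psi^k$, for every $k$.

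Let $b_k$ be the greatest length of the image of one position under $\psi^k$. Then $b_k\ge2^k$ and $b_{k+1}\le K'b_k$. Put $N_1=\Rec(2N'+1)$. By the previous paragraph, every interval of length $N_1$ contains a position whose image under $\psi^k$ has length $b_k$.

Fix $x\in X$, and let $w\in\CL(X)$ have length at most $b_k$. It occurs in $\psi^kx$, and this occurrence lies in the image of an interval of length $N_1+1$. Put $N_2=\Rec(N_1+1+2N')$. Then $w$ occurs in the image of every interval of $x$ of length $N_2$, and hence in every subword of $\psi^kx$ of length $(N_2+2)b_k$. Therefore $\Rec(b_k)\le(N_2+2)b_k$. Taking the least $k$ with $b_k\ge n$ gives $\Rec(n)\le(N_2+2)K'n$.
\end{proof}

\section{Invariant measures}

Until the proof of Theorem~\ref{thm:measure}, $S$ is a finite symmetric set with subexponential stretch. We write $H$ and $I$ for Shannon entropy and mutual information, and use the chain rule and Pinsker's inequality as in~\cite{CT}.

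\subsection{Coding a half-line by a random path}
We begin by fixing a speed at which the path outruns the local rules.

\begin{lemma}\label{lem:speed}
There is an integer $V\ge1$ with the following property. Let $s\in S$, $q\ge0$ and $x,x'\in X$. If $x$ and $x'$ agree on $[-V,V]$, and $\phi_sx$ and $\phi_sx'$ agree on $[-V,f^s_x(q)+V]$, then $x$ and $x'$ agree on $[0,q]$.
\end{lemma}

\begin{proof}
Let $\psi=\phi_{s^{-1}}$. By Lemma~\ref{lem:offset}, $\psi\phi_s(x)=\sigma^{d(x)}x$ with $d$ continuous, say $|d|\le d_0$. Take $V\ge K(d_0+1)+r$ so large that $x_{[-V,V]}$ determines $d(x)$, for every $s\in S$. Then $\psi\phi_sx=\sigma^{d(x)}x$ and $\psi\phi_sx'=\sigma^{d(x)}x'$ agree on the image under $\psi\phi_s$ of the interval $[-d_0,q+d_0+1)$ of $x$. By~\eqref{eq:offset}, this image contains $[-d(x),q-d(x)]$.
\end{proof}

Let $(s_t)$ be uniform in $S$, let $(v_t)$ have law $\PP(v_t=V+k)=2^{-k-1}$ for $k\ge0$, and let all these variables be independent. Consider the Markov chain on $X$ given by
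\[
y_t=\phi_{s_t}(x_{t-1}),\qquad x_t=\sigma^{v_t}y_t .
\]
Its transition operator preserves $C(X)$, so it has a stationary probability measure $\eta$. We work with the stationary process indexed by $t\in\Z$, in which $x_t$ has law $\eta$ and $(s_u,v_u)_{u>t}$ is independent of everything up to time $t$. Define the \emph{observation} at time $t$ to be the word
\[
O_t=(y_t)_{[-V,\,v_t+V]}.
\]
It determines $v_t$ and $(x_t)_{[-V,V]}$, and it has finite entropy because $v_t$ is integrable.

The proof of the next lemma uses the entropy method for tail triviality of random walks~\cite{De,KV}.

\begin{lemma}\label{lem:coding}
Up to null sets, $(x_0)_{[0,\infty)}$ is a measurable function of $(O_t)_{t\ge0}$ and $(s_t)_{t\ge1}$.
\end{lemma}

\begin{proof}
Let $\CE$ be the $\sigma$-algebra generated by $y_0$ and $(s_t)_{t\ge1}$; it is independent of $(v_t)_{t\ge0}$. Put $z_0=y_0$, $z_t=\phi_{s_t}(z_{t-1})$ and $F_t=f^{s_t}_{z_{t-1}}$. Then $x_t=\sigma^{p_t}z_t$, where
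\[
p_0=v_0,\qquad p_t=F_t(p_{t-1})+v_t .
\]
For $k\ge V$, define $\CE$-measurable positions by $b_0(k)=k$ and $b_t(k)=F_t(b_{t-1}(k))+V$. We claim that almost surely, for every $k$, there is an $n$ with $p_n\ge b_n(k)$.

We have $0\le p_n\le\sum_{t=0}^nv_t\Lambda(n-t)$, so $\EE p_n=e^{o(n)}$. A nonnegative integer variable of mean $a$ has entropy at most $1+\log(1+a)$. Hence $H(p_n\mid\CE)=o(n)$. Set $i_n=I(v_0;p_n\mid\CE)$. By the chain rule,
\[
H(p_n\mid\CE)=\sum_{t=0}^nI(v_t;p_n\mid\CE,v_0,\dots,v_{t-1}).
\]
In the term of index $t$, the conditioning determines $y_t$ and $(s_u)_{u>t}$ and is independent of $(v_u)_{u\ge t}$. Moreover, up to an additive term determined by the conditioning, $p_n$ is the variable $p_{n-t}$ of the process restarted from $y_t$. By stationarity, the term equals $i_{n-t}$. Thus $i_0+\dots+i_n=o(n)$, and $i_n\to0$ along a subsequence.

Along this subsequence, Pinsker's inequality shows that the expected total variation distance between the law of $p_n$ given $\CE$ and its law given $\CE$ and $v_0=k$ tends to $0$. When $v_0=k$, we have $p_n\ge b_n(k)$ for all $n$, since each $F_t$ is nondecreasing and $v_t\ge V$. Therefore $\PP(p_n\ge b_n(k))\to1$ along the subsequence, proving the claim.

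Take a trajectory for which the claim holds, and let $q\ge0$. The numbers $q_t=b_t(v_0+q)-p_t$ satisfy
\[
q_0=q,\qquad v_t+q_t=f^{s_t}_{x_{t-1}}(q_{t-1})+V,
\]
and there is a least $n$ with $q_n\le0$. Consider a second trajectory $(x'_t,y_t')$ with the same $(O_t)_{t\ge0}$ and $(s_t)_{t\ge1}$. We show by downward induction that $x_t$ and $x'_t$ agree on $[0,q_t]$ for $0\le t\le n$.

For $t=n$ this follows from the equality of the observations. If it holds for some $t\ge1$, then, using $O_t$, the points $y_t$ and $y'_t$ agree on $[-V,v_t+q_t]$. Using $O_{t-1}$, the points $x_{t-1}$ and $x'_{t-1}$ agree on $[-V,V]$. Lemma~\ref{lem:speed} then gives the statement for $t-1$.

Hence $x_0$ and $x'_0$ agree on $[0,q]$ for every $q$. So on a set of full measure, the Borel function $(x_0)_{[0,\infty)}$ is constant on the fibers of the given data, and the lemma follows.
\end{proof}

\subsection{The distant future of the path}
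The following is a case of Pinsker's formula (see~\cite{RS}). We include the short proof.

\begin{lemma}\label{lem:pinsker}
Let $\mathcal D_j$ be the $\sigma$-algebra generated by $(s_t)_{t\ge1}$ and $(O_t)_{t\ge j}$. Then $I(s_0;\mathcal D_j)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
The numbers $a_j=H(s_0\mid\mathcal D_j)$ are nondecreasing and at most $H(s_0)$. The stationary process $Y_t=(s_t,O_t)$ has finite entropy rate $h$. Revealing first $s_{n-1},\dots,s_0$ and then the observations, we get
\begin{align*}
nh&=H\big(Y_0,\dots,Y_{n-1}\mid(Y_t)_{t\ge n}\big)\\
&\le\sum_{j=1}^na_j+H(O_0,\dots,O_{n-1}\mid s_0,\dots,s_{n-1})\\
&=\sum_{j=1}^na_j+H(Y_0,\dots,Y_{n-1})-nH(s_0).
\end{align*}
Dividing by $n$ shows that $\lim a_j\ge H(s_0)$.
\end{proof}

\begin{prop}\label{prop:tail}
Let $A_N\colon X\to\R$ be uniformly bounded Borel functions such that $A_N(x)-A_N(x')\to0$ whenever $x$ and $x'$ are tail equivalent. Then for every $s\in S$,
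\[
\int A_N\circ\phi_s\,d\eta-\int A_N\,d\eta\longrightarrow0 .
\]
\end{prop}

\begin{proof}
We may assume $|A_N|\le1$. Fix $j\ge1$. By Lemma~\ref{lem:coding} and stationarity, $(x_j)_{[0,\infty)}$ is $\mathcal D_j$-measurable. Extend it to a $\mathcal D_j$-measurable point $\tilde x\in X$, by choosing at each step to the left the first letter that is possible. The point
\[
z=\phi_{s_1^{-1}}\circ\cdots\circ\phi_{s_j^{-1}}(\tilde x)
\]
is $\mathcal D_j$-measurable. It is tail equivalent to $x_0$, and so also to $\phi_{s_0}(x_{-1})$. Both $x_0$ and $x_{-1}$ have law $\eta$, and $x_{-1}$ is independent of $s_0$. By bounded convergence,
\[
\EE A_N(z)-\int A_N\,d\eta\to0,\qquad \EE\big(A_N(z)\mid s_0=s\big)-\int A_N\circ\phi_s\,d\eta\to0 .
\]
By Pinsker's inequality, the two expectations differ by at most $\sqrt{2|S|\,I(s_0;\mathcal D_j)}$. Let $j\to\infty$ and use Lemma~\ref{lem:pinsker}.
\end{proof}

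\subsection{A measure preserved by the mapping class group}

\begin{thm}\label{thm:measure}
Let $X$ be an infinite minimal subshift. There are an invariant probability measure $\mu$ and a homomorphism $\lambda\colon\M(X)\to(0,\infty)$ such that $g\cdot\mu=\lambda(g)\mu$ for all $g\in\M(X)$. If $X$ is not linearly recurrent, then $\mu$ can be chosen so that $g\cdot\mu=\mu$ for all $g$.
\end{thm}

\begin{proof}
For linearly recurrent $X$ this follows from Theorem~\ref{thm:durand}, so assume that $X$ is not linearly recurrent. By compactness, it suffices to find an invariant probability measure fixed by a given finite symmetric set $S$. By Theorem~\ref{thm:stretch}, $S$ has subexponential stretch.

Fix $\eps>0$. For $i\ge0$, define
\[
\ell(x,i)=\max_\gamma e^{-\eps|\gamma|}f^\gamma_x(i),
\]
where $\gamma$ ranges over all words over $S$, including the empty word. Only the finitely many $\gamma$ with $e^{-\eps|\gamma|}\Lambda(|\gamma|)\ge1$ matter. The function $\ell(x,i)$ is nondecreasing in $i$, satisfies $i\le\ell(x,i)\le Ci$ for a constant $C=C(\eps)$, and obeys
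\begin{equation}\label{eq:lipschitz}
\ell(\phi_sx,f^s_x(i))\le e^\eps\ell(x,i)\qquad(s\in S).
\end{equation}
Consider the measures
\[
m_N(x)=\frac1{\log N}\sum_{i=1}^N\frac{\delta_{\sigma^ix}}{\ell(x,i)} .
\]
Let $\mu_\eps$ be a weak$^*$ limit point of $\int m_N(x)\,d\eta(x)$. Its mass lies in $[1/C,1]$, and it is $\sigma$-invariant because the weights $1/\ell(x,i)$ are monotone in $i$.

Let $F\in C(X)$ be nonnegative, and put $A_N(x)=\int F\,dm_N(x)$. If $x_i=x'_{i+k}$ for all large $i$, then each $f^\gamma_x(i)-f^\gamma_{x'}(i+k)$ is eventually constant, so $\ell(x,i)-\ell(x',i+k)$ is bounded. Also $F(\sigma^ix)-F(\sigma^{i+k}x')\to0$. Hence $A_N$ satisfies the hypothesis of Proposition~\ref{prop:tail}.

If $f^s_x(i)\le j<f^s_x(i+1)$, then $\ell(\phi_sx,j)\le e^\eps\ell(x,i+1)$ by~\eqref{eq:lipschitz}. Therefore
\[
\sum_{i=1}^N\frac{\phi_s^\#F(\sigma^ix)}{\ell(x,i+1)}\le e^\eps\sum_{j=1}^{K(N+1)}\frac{F(\sigma^j\phi_sx)}{\ell(\phi_sx,j)}+O(1),
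\]
uniformly in $x$. Replacing $\ell(x,i+1)$ by $\ell(x,i)$ on the left, and $K(N+1)$ by $N$ on the right, changes each side by $O(1)$. Thus
\[
\int\phi_s^\#F\,dm_N(x)\le e^\eps A_N(\phi_sx)+O(1/\log N).
\]
Integrating against $\eta$ and applying Proposition~\ref{prop:tail}, we obtain $s\cdot\mu_\eps\le e^\eps\mu_\eps$.

Let $\mu$ be a limit point of $\mu_\eps/\|\mu_\eps\|$ as $\eps\to0$. Then $s\cdot\mu\le\mu$ for all $s\in S$. Since $S$ is symmetric, $\mu=s\cdot(s^{-1}\cdot\mu)\le s\cdot\mu$, and so $s\cdot\mu=\mu$.
\end{proof}

We use the theorem through the following consequence.

\begin{cor}\label{cor:ergodic}
For every finite symmetric $S\subset\M(X)$ and every $\delta>0$, there is a Borel probability measure $\nu$ on $\Erg(X)$ such that $\|s_*\nu-\nu\|\le\delta$ for all $s\in S$, where $s$ acts by $\xi\mapsto s\xi$.
\end{cor}

\begin{proof}
This is trivial if $X$ is uniquely ergodic. Otherwise $X$ is not linearly recurrent, and Theorem~\ref{thm:measure} gives a measure $\mu=\int\xi\,d\nu_0(\xi)$ fixed by $\M(X)$. By uniqueness of the ergodic decomposition, $s_*(\lambda(s,\cdot)\nu_0)=\nu_0$. Put
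\[
\kappa(\xi)=\sup_\gamma e^{-\eps|\gamma|}\int f^\gamma_x(1)\,d\xi(x).
\]
This function is at least $1$, is bounded by Theorem~\ref{thm:stretch}, and satisfies $\lambda(s,\xi)\kappa(s\xi)\le e^\eps\kappa(\xi)$. Hence $s_*(\kappa\nu_0)\ge e^{-\eps}\kappa\nu_0$. The normalization $\nu$ of $\kappa\nu_0$ therefore satisfies $\|s_*\nu-\nu\|\le2\eps$.
\end{proof}

Minimality cannot be dropped from Theorem~\ref{thm:measure}. Flow codes and the action on measures make sense for any subshift, provided that $Z$ and $Z'$ meet every orbit.

\begin{example}\label{ex:nonminimal}
Let $\Sigma$ have three letters, and for $a\in\Sigma$ let $\tau_a$ be the substitution $b\mapsto ab$. Let $X$ be the set of $x$ for which there is a sequence $a_1,a_2,\dots$ with $a_i\ne a_{i+1}$ such that, for each $n$, some shift of $x$ lies in $\tau_{a_1}\cdots\tau_{a_n}(\Sigma^\Z)$. This is a subshift. It has polynomial complexity, since a word of length $2^n$ is determined by $a_1,\dots,a_n$, an offset, and two more letters.

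Among any eight consecutive positions of $x$, the letters are constant on exactly one parity class, where they equal $a_1$. So $a_1(x)$ and this class are locally determined. The map $\tau_a$ is a homeomorphism from $\{a_1\ne a\}$ onto the set of points with $a_1=a$ whose constant class is the even one. Together with its inverse, it forms a flow code that defines an involution $g_a\in\M(X)$.

Let $\mu$ be an invariant probability measure and put $p_a=\mu\{a_1=a\}$. Then $\|g_a\cdot\mu\|=2(1-p_a)+p_a/2$. If $g_a\cdot\mu$ is proportional to $\mu$, the factor is $1$ because $g_a$ is an involution, and so $p_a=2/3$. This cannot hold for all three letters.
\end{example}

\section{Periodic approximations}

\subsection{Closing orbit segments}
Fix $\xi\in\Erg(X)$. For a sequence $(c_n)$, write
\[
\Av_Nc_n=\frac1{\log N}\sum_{N\le n<N^2}\frac{c_n}n .
\]
By the ergodic theorem and summation by parts, bounded measurable functions $F,G$ satisfy
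\begin{equation}\label{eq:mixing}
\Av_N\int F\cdot(G\circ\sigma^n)\,d\xi\longrightarrow\int F\,d\xi\int G\,d\xi .
\end{equation}

Let $U$ be a nonempty clopen set whose points all agree on an interval $[p,q)$, called a \emph{stem} of $U$. Define a finitely supported measure on necklaces by
\[
\CC_N(U)=\frac1{\xi(U)}\Av_N\int_{U\cap\sigma^{-n}U}\delta_{\neck{x_{[p,p+n)}}}\,d\xi(x),
\]
and put $\CC_N(\varnothing)=0$. If $x$ and $\sigma^nx$ lie in $U$, then $x_{[p,q+n)}$ has period $n$. So these necklaces are $(q-p)$-admissible, and $\CC_N(U)$ is unchanged when the stem is enlarged or $U$ is shifted. We have $\|\CC_N(U)\|\le2$ for $N\ge2$, and $\|\CC_N(U)\|\to\xi(U)$ by~\eqref{eq:mixing}.

The first step is to show that $\CC_N$ is almost additive. Let $w\in\CL(X)$ have length $\rho$, and let $A,B\subset\Sigma^k$. Identify $A$ and $B$ with the events $\{x_{[-k,0)}\in A\}$ and $\{x_{[\rho,\rho+k)}\in B\}$. We call $U(A,B)=A\cap[w]\cap B$ a \emph{$k$-box} with stem $[0,\rho)$. Put
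\[
\alpha=\xi(A\mid x_{[0,\infty)}),\quad\beta=\xi(B\mid x_{(-\infty,\rho)}),\quad\bar\alpha=\xi(A\mid[w]),\quad\bar\beta=\xi(B\mid[w]),
\]
and
\[
\Delta_k(w)=\max_{A,B}\int_{[w]}\big(|\alpha-\bar\alpha|+|\beta-\bar\beta|\big)\,d\xi .
\]
By the martingale convergence theorem, for each fixed $k$,
\begin{equation}\label{eq:martingale}
\sum_{|w|=\rho}\Delta_k(w)\longrightarrow0\qquad\text{as }\rho\to\infty .
\end{equation}

\begin{lemma}\label{lem:additive}
If $A=\bigsqcup A_i$ and $B=\bigsqcup B_j$ are partitions into nonempty subsets of $\Sigma^k$, then
\[
\limsup_{N\to\infty}\Big\|\CC_N(U(A,B))-\sum_{i,j}\CC_N(U(A_i,B_j))\Big\|\le8|\Sigma|^{2k}\Delta_k(w).
\]
\end{lemma}

\begin{proof}
The measure
\[
\CR_N(A,B)=\frac1{\xi[w]}\Av_N\int\one_{[w]\cap B}(x)\,\one_{[w]\cap A}(\sigma^nx)\,\delta_{\neck{x_{[0,n)}}}\,d\xi(x)
\]
is additive in $A$ and in $B$. So it suffices to prove, for every box $U=U(A,B)$, that
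\begin{equation}\label{eq:compare}
\limsup_{N\to\infty}\|\CC_N(U)-\CR_N(A,B)\|\le4\Delta_k(w).
\end{equation}
Put $\eps_1=\int_{[w]}|\alpha-\bar\alpha|\,d\xi$, $\eps_2=\int_{[w]}|\beta-\bar\beta|\,d\xi$ and $a=\xi[w]\bar\alpha\bar\beta$. Then $\|\CR_N(A,B)\|\to a$. Since $\xi(U)=\int_{[w]\cap A}\beta\,d\xi$, we have $|\xi(U)-a|\le\eps_2$.

If $U$ is empty or $a>2\xi(U)$, then the limiting masses of the two measures add up to $a+\xi(U)\le3(a-\xi(U))\le3\eps_2$, and~\eqref{eq:compare} holds. So assume that $U$ is nonempty and $c=a/\xi(U)\le2$. Let $N\ge k$.

In the integrand
\[
\one_A(x)\,\one_{[w]\cap B}(x)\,\one_U(\sigma^nx)\,\delta_{\neck{x_{[0,n)}}}
\]
of $\CC_N(U)$, every factor but the first depends only on $x_{[0,\infty)}$. We may therefore replace $\one_A$ by $\alpha$. By~\eqref{eq:mixing}, replacing $\alpha$ in turn by $\bar\alpha$ changes the measure by at most $\eps_1+o(1)$.

Now write $\one_U(\sigma^nx)=\one_{[w]\cap A}(\sigma^nx)\one_B(\sigma^nx)$. Every factor but $\one_B(\sigma^nx)$ depends only on $x_{(-\infty,n+\rho)}$, so this factor may be replaced by $\beta(\sigma^nx)$. By~\eqref{eq:mixing}, replacing $\beta$ by $\bar\beta$ changes the measure by at most $c\eps_2+o(1)$.

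The resulting measure is $c\,\CR_N(A,B)$, and $|c-1|a=c|a-\xi(U)|\le2\eps_2$. The total error is thus at most $\eps_1+4\eps_2+o(1)$, proving~\eqref{eq:compare}.
\end{proof}

We now average over the length of the stem. Let $\omega_L(\ell)=1/(\ell\log L)$ for $L\le\ell<L^2$, and let $\omega_L(\ell)=0$ otherwise. Define
\[
\CP^\xi=\CP^\xi_{L,N}=\sum_{w\in\CL(X)}\omega_L(|w|)\,\CC_N([w]).
\]
This measure is carried by finitely many $L$-admissible necklaces. As $N\to\infty$ its mass tends to $\sum_\ell\omega_L(\ell)$, which tends to $1$ as $L\to\infty$. For measures depending on $L$ and $N$, we write $\CP\approx\CP'$ if
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\|\CP-\CP'\|=0 .
\]

The same construction can be carried out on a cross section. Let $Z$ be a nonempty clopen set, and let $0=t_0(x)<t_1(x)<\cdots$ be the successive visits of $x\in Z$ to $Z$. A clopen partition $\CQ$ of $Z$ is \emph{adapted} if the word $x_{[0,t_1(x))}$ is constant on each atom. Put $\CQ_\ell=\bigvee_{i=0}^{\ell-1}\sigma_Z^{-i}\CQ$. On an atom $U$ of $\CQ_\ell$ the times $t_0,\dots,t_\ell$ are constant, and $[0,t_\ell)$ is a stem. Define
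\[
\CP^\xi(Z,\CQ)=\frac1{\xi(Z)}\sum_\ell\omega_L(\ell)\sum_{U\in\CQ_\ell}\CC_N(U).
\]

\begin{lemma}\label{lem:section}
If $\CQ$ is adapted, then $\CP^\xi(Z,\CQ)\approx\CP^\xi$.
\end{lemma}

\begin{proof}
Let $T$ bound the return times to $Z$, and choose $c$ such that membership in each atom of $\CQ$ is decided by $x_{[-c,c]}$. Let $U\in\CQ_\ell$ with $\ell>2c$, and let $w(U)$ be the word on its stem $[0,\rho)$. Then $\ell\le\rho\le T\ell$. The set $U$ is defined by conditions on the windows $[t_i-c,t_i+c]$ for $i<\ell$, and none of these windows extends beyond both ends of the stem. Hence $U$ is a $c$-box. Since $x_{[-c,\rho+c)}$ determines $\ell$ and $U$, a given word equals $w(U)$ for at most $|\Sigma|^{2c}$ pairs $(\ell,U)$.

Fix $D\ge1$, put $k=c+D$, and let $i,j\in(c,k]$. View each $U$ as a $k$-box, and split it into cylinders on $[-i,\rho+j)$. By Lemma~\ref{lem:additive}, replacing every $\CC_N(U)$ by the corresponding sum changes $\CP^\xi(Z,\CQ)$, in the limit $N\to\infty$, by at most a constant independent of $L$ times
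\[
\sum_{L\le\rho\le TL^2}\frac1{\rho\log L}\sum_{|w|=\rho}\Delta_k(w).
\]
This tends to $0$ as $L\to\infty$, by~\eqref{eq:martingale}. Averaging over $i$ and $j$, we obtain
\[
\CP^\xi(Z,\CQ)\approx\sum_{v\in\CL(X)}\varpi(v)\,\CC_N([v]),
\]
where, for $v=x_{[0,m)}$,
\[
\varpi(v)=\frac1{\xi(Z)D^2}\sum_{i,j\in(c,k]}\one_Z(\sigma^ix)\,\one_Z(\sigma^{m-j}x)\,\omega_L(\ell_{ij})
\]
and $\ell_{ij}$ is the number of visits of $x$ to $Z$ during $[i,m-j)$. Since $\|\CC_N([v])\|\to\xi[v]$, it remains to show that
\begin{equation}\label{eq:weights}
\lim_{D\to\infty}\limsup_{L\to\infty}\sum_m\int\big|\varpi(x_{[0,m)})-\omega_L(m)\big|\,d\xi=0 .
\end{equation}

Let $L$ be large compared with $D$. The summand vanishes unless $L\le m\le2TL^2$, and in this range $m/\ell_{ij}\le2T$. So the values of $m$ outside $[2TL,L^2)$ contribute $O(1/\log L)$. For $m\in[2TL,L^2)$ we have $L\le\ell_{ij}<L^2$. By the ergodic theorem, $m/\ell_{ij}\to1/\xi(Z)$ in $L^1(\xi)$ as $m\to\infty$. Put
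\[
\zeta_\pm=\frac1{\xi(Z)D}\sum_{i\in(c,k]}\one_Z\circ\sigma^{\pm i}.
\]
Then the $L^1(\xi)$ distance between $\varpi(x_{[0,m)})/\omega_L(m)$ and $\zeta_+(x)\zeta_-(\sigma^mx)$ tends to $0$ as $L\to\infty$, uniformly for $m$ in this range. Finally $\zeta_\pm\to1$ in $L^2(\xi)$ as $D\to\infty$, so $\zeta_+\cdot(\zeta_-\circ\sigma^m)\to1$ in $L^1(\xi)$, uniformly in $m$. This proves~\eqref{eq:weights}.
\end{proof}

\begin{prop}\label{prop:equivariant}
Let $g\in\M(X)$ act on necklaces through a flow code $(h,Z,Z')$ inducing it. Then $g_*\CP^\xi\approx\CP^{g\xi}$ for every $\xi\in\Erg(X)$.
\end{prop}

\begin{proof}
Put $\xi'=g\xi$, and let $\xi_Z$ and $\xi'_{Z'}$ be the normalized restrictions to $Z$ and $Z'$. Then $h_*\xi_Z=\xi'_{Z'}$. Choose an adapted partition $\CQ$ of $Z$ so fine that $h\CQ$ is adapted for $Z'$. By Lemma~\ref{lem:section}, it suffices to show that for each $U\in\CQ_\ell$ with $\ell$ large,
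\begin{equation}\label{eq:transfer}
\Big\|\frac{g_*\CC_N(U)}{\xi(Z)}-\frac{\CC'_N(hU)}{\xi'(Z')}\Big\|\longrightarrow0\qquad\text{as }N\to\infty,
\end{equation}
where $\CC'_N$ is formed with $\xi'$.

The return times satisfy $j\le t_j\le Tj$ for a constant $T$, and $t_j/j\to1/\xi(Z)$ almost everywhere. Indexing the returns by $j$ rather than by $n=t_j(x)$, we find that $\CC_N(U)/\xi(Z)$ differs by $o(1)$ in norm from
\begin{equation}\label{eq:intrinsic}
\frac1{\xi_Z(U)\log N}\sum_{N\le j<N^2}\frac1j\int_{U\cap\sigma_Z^{-j}U}\delta_{\neck{x_{[0,t_j(x))}}}\,d\xi_Z(x).
\end{equation}
The same formula holds for $hU$, with $\xi'_{Z'}$ and the return times $t'_j$ to $Z'$.

Let $r$ be the radius of the code, let $\ell\ge2r$, and suppose that $x$ and $\sigma_Z^jx$ lie in $U$. The periodic extension of $x_{[0,t_j)}$ agrees with $x$ on $[0,t_{j+\ell})$. Applying the local rule to the period $[t_r,t_{r+j})$ therefore gives the word $(hx)_{[t'_r,t'_{r+j})}$. This is a rotation of $(hx)_{[0,t'_j)}$, because $hx$ and $\sigma_{Z'}^jhx$ both lie in $hU$. So $g$ carries~\eqref{eq:intrinsic} exactly to its counterpart for $hU$, and~\eqref{eq:transfer} follows.
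\end{proof}

\subsection{Fixed necklaces}
Two lemmas show that a nontrivial mapping class moves almost all of the necklaces just constructed.

\begin{lemma}\label{lem:free}
If the code $\phi$ represents an element $g\ne1$, then the set of $x$ such that $\phi x$ is tail equivalent to $x$ is null for every invariant measure.
\end{lemma}

\begin{proof}
Suppose that $(\phi x)_i=x_{i+k}$ for all large $i$, and put $D(i)=f^\phi_x(i)+k-i$ for $i\ge0$. Let $\Phi$ be the local rule of $\phi$, of radius $r$, with words of length at most $K$. For large $i$,
\begin{equation}\label{eq:queue}
x_{[i+D(i),\,i+1+D(i+1))}=\Phi(\sigma^ix).
\end{equation}

Suppose first that $D$ is bounded. Given $z\in X$, choose $i_n\to\infty$ such that $\sigma^{i_n}x\to z$ and $D(i_n)$ is a constant $D_0$. Passing to the limit gives $\phi z=\sigma^{D_0}z$. Thus $g$ fixes every orbit, contradicting Proposition~\ref{prop:faithful}.

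Suppose next that $D$ is unbounded above. Put $u_i=x_{[i-r,\,i+D(i))}$. By~\eqref{eq:queue}, if $i$ is large and $D(i)>r$, then $u_{i+1}$ is obtained from $u_i$ by a fixed rule: append the value of $\Phi$ on the first $2r+1$ letters, and delete the first letter. If $D(i)\le r$ infinitely often, then each later run of indices with $D>r$ is finite and starts with a word $u_i$ of length at most $2r+K$, which determines the run. There are only finitely many such words, so $D$ would be bounded above. Hence $D(i)>r$ for all large $i$, and the tail of $x$ is determined by a single finite word. Such points $x$ lie in countably many tail equivalence classes, and so form a null set.

Finally, suppose that $D$ is unbounded below. Let $\psi$ represent $g^{-1}$. Then $\psi x$ is also tail equivalent to $x$; let $D'$ be the corresponding function. By~\eqref{eq:offset}, $f^\psi_{\phi x}(f^\phi_x(i))=i+O(1)$, and so $D'(i+D(i))=-D(i)+O(1)$. Since $i+D(i)\to\infty$, the function $D'$ is unbounded above, and the previous case applies to $\psi$.
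\end{proof}

\begin{lemma}\label{lem:conjugate}
If $x,y\in X$ are not tail equivalent, then the set of $n$ with $\neck{x_{[0,n)}}=\neck{y_{[0,n)}}$ has density zero.
\end{lemma}

\begin{proof}
Fix $m$, let $N$ be large, and consider such an $n$ in $[N,2N)$. Write $x_{[0,n)}=uv$ and $y_{[0,n)}=vu$. We count the $n$ for which $|u|\ge|v|$; the others are counted by exchanging $x$ and $y$. The word $z=x_{[0,\lceil N/2\rceil)}$ occurs in $y$ at position $j=|v|<N$. Since $x$ and $y$ are not tail equivalent, $j\ge m$ when $N$ is large. Then
\[
x_{[n-m,n)}=y_{[j-m,j)} .
\]

We claim that $y_{[j-m,j)}$ takes at most five values as $j$ ranges over the occurrences of $z$ in $[m,N)$. Let $p$ be the least period of $z$; for large $N$ we have $p\ge m$. Suppose that $z$ also occurs at some $j'<j$ with $j-j'\le|z|/2$. Then $j-j'$ is a period of $z$, and it is a multiple of $p$ by the theorem of Fine and Wilf~\cite{FW}. Hence $y_{[j-m,j)}=z_{[p-m,p)}$. The remaining occurrences are more than $N/4$ apart, so there are at most four of them. This proves the claim.

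Each of these five words ends at no more than $N/\per(m)+1$ positions $n\in[N,2N)$ of $x$. So the total number of $n$ is at most $10(N/\per(m)+1)$. Let $N\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{cor}\label{cor:fixed}
If $g\ne1$, $\xi\in\Erg(X)$ and $L$ is large, then $\CP^\xi_{L,N}\{u\colon gu=u\}\to0$ as $N\to\infty$.
\end{cor}

\begin{proof}
Let $\phi$ be the code used for $g$, of radius $r$, and let $|w|\ge2r$. Suppose that $x$ and $\sigma^nx$ lie in $[w]$, and put $x'=\sigma^rx$. Then $\neck{x_{[0,n)}}=\neck{x'_{[0,n)}}$, and $g$ maps this necklace to $\neck{(\phi x')_{[0,f^\phi_{x'}(n))}}$. If it is fixed, then $f^\phi_{x'}(n)=n$ and $\neck{x'_{[0,n)}}=\neck{(\phi x')_{[0,n)}}$. By Lemmas~\ref{lem:free} and~\ref{lem:conjugate}, for almost every $x$ this happens only for a set of $n$ of density zero. By bounded convergence, the $\CC_N([w])$-mass of the fixed necklaces tends to $0$.
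\end{proof}

\subsection{Soficity of the mapping class group}
A group $G$ is \emph{sofic} (see~\cite{W}) if, for every finite $S\subset G$ and every $\eps>0$, there are a nonempty finite set $F$ and permutations $\pi(s)$ of $F$, for $s\in S$, with two properties. First, $\pi(s)\pi(t)$ and $\pi(st)$ differ on at most $\eps|F|$ points whenever $s,t,st\in S$. Second, $\pi(s)$ fixes at most $\eps|F|$ points whenever $s\ne1$.

\begin{thm}\label{thm:sofic}
The mapping class group of every minimal subshift is sofic.
\end{thm}

\begin{proof}
We may assume that $X$ is infinite. Let $S\subset\M(X)$ be finite, symmetric and contain $1$. Fix a flow code for each $s\in S$, and let $\delta>0$. Take $\nu$ as in Corollary~\ref{cor:ergodic}, and put
\[
\CP=\int\CP^\xi_{L,N}\,d\nu(\xi).
\]
This measure is carried by finitely many $L$-admissible necklaces. For $s\in S$,
\[
\|s_*\CP-\CP\|\le\int\|s_*\CP^\xi-\CP^{s\xi}\|\,d\nu+\int\|\CP^\xi\|\,d|s_*\nu-\nu| .
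\]
For fixed $L$, the masses $\|\CP^\xi_{L,N}\|$ are bounded uniformly in $\xi$ and $N$, and converge to $\sum_\ell\omega_L(\ell)\le2$. By Fatou's lemma as $N\to\infty$, bounded convergence as $L\to\infty$, and Proposition~\ref{prop:equivariant}, the first integral is small when $L$ is large and then $N$ is large. Using also Corollary~\ref{cor:fixed}, we can choose $L$ and $N$ such that Lemma~\ref{lem:necklace} holds with $m=L$, and
\[
\|\CP\|\ge\tfrac12,\qquad\|s_*\CP-\CP\|\le3\delta,\qquad\CP\{u\colon su=u\}\le\delta
\]
for all $s\in S\setminus\{1\}$.

We pass to a level set, following Namioka~\cite{Na}. Put $F_a=\{u\colon\CP(u)>a\}$ for $a>0$. By Lemma~\ref{lem:necklace}, each $s\in S$ is injective on $L$-admissible necklaces. Hence
\[
\int_0^\infty|F_a|\,da=\|\CP\|,\qquad\int_0^\infty|sF_a\,\triangle\,F_a|\,da=\|s_*\CP-\CP\|,
\]
and likewise for the fixed necklaces. So some nonempty $F=F_a$ satisfies
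\[
\sum_{s\in S\setminus\{1\}}\big(|sF\,\triangle\,F|+|\{u\in F\colon su=u\}|\big)\le8|S|\delta\,|F| .
\]
Let $\pi(s)$ be a permutation of $F$ with $\pi(s)u=su$ whenever $su\in F$. If $s,t,st\in S$ and both $tu$ and $(st)u$ lie in $F$, then $\pi(s)\pi(t)u=\pi(st)u$ by Lemma~\ref{lem:necklace}. This excludes at most $16|S|\delta|F|$ points. For $s\ne1$, a fixed point $u$ of $\pi(s)$ satisfies $su=u$ or $su\notin F$, so there are at most $8|S|\delta|F|$ of them. Since $\delta$ is arbitrary, $\M(X)$ is sofic.
\end{proof}

\section{Open questions}

\begin{question}\label{q:amenable}
Is the mapping class group of every minimal shift of zero entropy amenable? Is there a minimal shift, of any entropy, whose mapping class group is not amenable?
\end{question}

Theorems~\ref{thm:measure} and~\ref{thm:sofic} would both be natural consequences of amenability. The sets $F$ in the proof of Theorem~\ref{thm:sofic} are almost invariant sets of necklaces. To lift them to F\o lner sets in the group, one would need to control the elements that fix a given necklace, and our argument gives no such control.

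\begin{question}
Can the mapping class group of a minimal shift of zero entropy contain an exponentially distorted element of infinite order?
\end{question}

For automorphisms this is excluded in~\cite{CFKP}, because a word of length $O(\log n)$ in finitely many automorphisms has range $O(\log n)$. For flow equivalences, Theorem~\ref{thm:stretch} bounds the stretch of such a word only by $n^{o(1)}$, which is too weak to contradict zero entropy.

\begin{question}
Which subexponential functions occur, up to the usual equivalence, as stretch functions for a minimal shift? Is there a polynomial bound when the complexity is polynomial and the shift is not linearly recurrent?
\end{question}

The proof of Theorem~\ref{thm:stretch} gives no rate, since it uses only the finiteness of the numbers $M(D)$.

\end{document}
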